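\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\m}{\mathrm{m}}

\begin{document}

\title[Mahler measure of theta sums]{Mahler measure of theta sums and of polynomials with random multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Mahler measure of $z+z^4+z^9+\dots+z^{N^2}$ is asymptotic to $\kappa\sqrt N$, where $\kappa>0$ is the geometric mean of the Jurkat--van Horne limit law for theta sums. The analogous statement with a Gaussian cutoff is false.

We also prove that for a random multiplicative function $f$, the Mahler measure of $\sum_{n\le N}f(n)z^n$ is almost surely asymptotic to $e^{-\gamma/2}$ times its $L_2$ norm, and that its zeros almost surely obey the Shepp--Vanderbei law.
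\end{abstract}

\maketitle

\section{Introduction}

The size of exponential sums with arithmetic structure has been studied since the work of Hardy and Littlewood \cite{HL} on theta sums. For several such sums the full distribution of values is now known, and with it the low moments. The logarithmic moment is harder, because it is sensitive to the rare points at which the sum is extremely small. For a polynomial $P$ this moment is given by the Mahler measure
\[
M(P):=\exp\left(\int_0^1\log|P(e(\theta))|\,d\theta\right),\qquad e(\theta):=e^{2\pi i\theta}.
\]
It is at most $\|P\|_2$, the $L_2$ norm of $P$ on the unit circle. Asymptotic formulas for $M(P)$ were found by Choi and Erd\'elyi \cite{CE} on average over polynomials with coefficients $\pm1$, by Erd\'elyi \cite{Erd} for the Rudin--Shapiro polynomials, and by Klurman, Lamzouri and Munsch \cite{KLM} for the Fekete polynomials. Here we solve the problem for two further families.

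\subsection{The Mahler measure of theta sums}
Fix $c\in\mathbb C$ and put
\[
\Theta_N(z):=c+\sum_{n=1}^N z^{n^2}.
\]
Jurkat and van Horne \cite{JvH1,JvH2} proved that, for $\theta$ uniformly distributed on $[0,1]$,
\begin{equation}\label{JvH}
\frac{|\Theta_N(e(\theta))|}{\sqrt N}\ \text{ converges in law to a random variable } X
\end{equation}
as $N\to\infty$. The limit clearly does not depend on $c$. Marklof \cite{Mar} described it through the equidistribution of long horocycles; see \cite{CM,GMO} for later developments. By Parseval's identity, \eqref{JvH} gives the asymptotic size of the $L_q$ norm of $\Theta_N$ for $0<q<2$. At the endpoint $q=0$ it gives only an upper bound, and we know of no earlier proof even that $M(\Theta_N)\to\infty$.

\begin{thm}\label{thm:theta}
The random variable $\log X$ is integrable, and
\[
\lim_{N\to\infty}\frac{M(\Theta_N)}{\sqrt N}=\kappa:=\exp(\ex\log X)>0.
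\]
\end{thm}

\begin{rem}\label{rem:gauss}
The theorem depends on how the series is cut off. Take $c=1/2$, and replace $\Theta_N(e(\theta))$ by
\[
\frac12+\sum_{n\ge1}e^{-n^2/N^2}e(n^2\theta).
\]
By the equidistribution of horocycles, the modulus of this sum divided by $\sqrt N$ also has a limit law, with no atom at $0$. However, Jacobi's theta function has no zeros in the unit disc. By Jensen's formula the geometric mean of the sum is therefore exactly $1/2$ for every $N$.
\end{rem}

\subsection{Random multiplicative coefficients}
We use the term \emph{random multiplicative function} for any of the following three models. The values $f(p)$ at the primes are independent, and either
\begin{itemize}
\item they are uniform on the unit circle and $f$ is completely multiplicative, or
\item they are uniform on $\{\pm1\}$ and $f$ is completely multiplicative, or
\item they are uniform on $\{\pm1\}$ and $f$ is multiplicative and supported on the squarefree integers.
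\end{itemize}
Put
\[
P_N(z):=\sum_{n\le N}f(n)z^n.
\]
Benatar, Nishry and Rodgers \cite{BNR} showed that the values of such polynomials on the unit circle have asymptotically Gaussian moments. We show that the logarithmic moment is Gaussian as well. Let $\gamma$ denote Euler's constant.

\begin{thm}\label{thm:rmf}
Let $f$ be a random multiplicative function. Almost surely,
\[
\lim_{N\to\infty}\frac{M(P_N)}{\|P_N\|_2}=e^{-\gamma/2}.
\]
\end{thm}

The proof also applies to circles at distance $O(1/N)$ from the unit circle. This gives the radial distribution of the zeros, counted with multiplicity.

\begin{cor}\label{cor:zeros}
Almost surely, for every real $s$,
\[
\lim_{N\to\infty}\frac1N\#\left\{z:\ P_N(z)=0,\ |z|\le e^{s/N}\right\}=\frac1{1-e^{-2s}}-\frac1{2s},
\]
where the right hand side is read as $1/2$ at $s=0$.
\end{cor}

\begin{rem}
For independent coefficients this law goes back to Shepp and Vanderbei \cite{SV} and Ibragimov and Zeitouni \cite{IZ}, who computed the expected number of zeros. See Yakir \cite{Yak} for convergence in probability when $s=0$, and Kawada \cite{Kaw} for almost sure results.
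\end{rem}

\subsection{Small values}
Both theorems rest on a bound for the set where the polynomial is small. We write $\m$ for Lebesgue measure on $\mathbb R/\mathbb Z$.

\begin{thm}\label{thm:small}
\textup{(a)} For all large $N$ and all $\lambda\ge1$,
\[
\m\left\{\theta:\ |\Theta_N(e(\theta))|<e^{-\lambda}\|\Theta_N\|_2\right\}\ll\lambda^{-8/7}.
\]
\textup{(b)} Fix $s\in\mathbb R$. Almost surely, for all large $N$ and all $\lambda\ge1$,
\[
\m\left\{\theta:\ |P_N(e^{s/N}e(\theta))|<e^{-\lambda}\|P_N\|_2\right\}\ll_s\lambda^{-8/7}.
\]
\end{thm}

We have not optimized the exponent $8/7$, since all that matters is that it exceeds $1$. Our proof of (a) uses that the exponents $n^2$ are quadratic. It does not cover $\sum_{n\le N}z^{n^k}$ for $k\ge3$, or sums over primes. Implied constants may depend on $c$ throughout.

\section{Plan of attack}

Let $P$ be a nonzero polynomial of degree at most $D$, where $D\ge1$. As in \cite{AP,KLM}, we examine $P$ at scale $1/D$ around a random point of the circle. Thus we set
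\begin{equation}\label{local}
g(\theta,w):=\frac{P(e(\theta+w/D))}{\|P\|_2},\qquad w\in\mathbb C.
\end{equation}
We take $D=N^2$ for $\Theta_N$ and $D=N$ for $P_N$.

For an integer $L\ge1$, call $\theta$ an \emph{$L$-flat point} of $P$ if
\[
\max_{|w|\le L}|g(\theta,w)|\le e^{-10L}.
\]
Let $\beta(P,L)$ be the measure of the set of $L$-flat points. It is non-increasing in $L$. Since $g(\theta,\cdot)$ is an entire function of bounded exponential type, flat points are the only serious source of small values.

\begin{pro}\label{pro:general}
There is an absolute constant $C$ such that for every integer $L\ge1$, every real $t$ with $|t|\le L$ and every $\lambda>0$,
\[
\m\left\{\theta:\ |g(\theta,it)|<e^{-\lambda}\right\}\le\beta(P,L)+e^{-L}+C(L/\lambda)^{20}.
\]
\end{pro}

We therefore need $\beta(P,L)$ to decay faster than $1/L$ by a power of $L$.

\begin{pro}\label{pro:theta}
For all large $N$ and all $L\ge1$ we have $\beta(\Theta_N,L)\ll L^{-13/10}$.
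\end{pro}

\begin{pro}\label{pro:rmf}
Almost surely, for all large $N$ and all $L\ge1$ we have $\beta(P_N,L)\ll L^{-2}+N^{-10}$.
\end{pro}

The idea behind Proposition \ref{pro:theta} is as follows. At an $L$-flat point, the sequence $e(n^2\theta)$ is nearly orthogonal to polynomials of degree $L$ in $n^2$. It therefore cancels on smooth blocks of length about $N/L$. Weyl differencing then produces $q\lesssim N/L$ such that $2q\theta$ is within $O(1/N)$ of an integer. This confines $\theta$ to a set of measure about $1/L$, which is not enough.

The extra saving comes from the cutoff, as Remark \ref{rem:gauss} suggests it should. Near the end of an interval, polynomials resolve much shorter blocks. This fact also underlies the bounds of Borwein, Erd\'elyi and K\'os \cite{BEK} for the multiplicity of a zero. Differencing again near $n=N$ gives a second rational approximation to $2\theta$. It is less accurate, but it has a smaller denominator. The two approximations must coincide, so we keep the accuracy of the first and the denominator of the second.

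For Proposition \ref{pro:rmf} we use a moment estimate when $L\le(\log N)^3$. Beyond that range we use the independence of $O(\log N)$ well spaced values $f(p)$.

\section{Preparatory results}

The first lemma is a standard consequence of Jensen's formula and Harnack's inequality.

\begin{lem}\label{lem:jensen}
Let $A\ge1$, and let $h$ be an entire function with
\[
\max_{|w|\le13}|h(w)|\le e^A,\qquad \max_{|w|\le1}|h(w)|\ge e^{-A}.
\]
Then for all real $t$ with $|t|\le1$,
\[
\int_{-1}^1\big|\log|h(x+it)|\big|^{20}dx\ll A^{20}.
\]
\end{lem}

\begin{proof}
Choose $w_0$ with $|w_0|\le1$ and $|h(w_0)|\ge e^{-A}$. Let $\rho_1,\dots,\rho_k$ be the zeros of $h$ in $|w-w_0|\le4$. Jensen's formula on $|w-w_0|\le12$ gives $k\le2A/\log3\le2A$.

Write $h(w)=h_1(w)\prod_j(w-\rho_j)$. By the maximum principle $|h_1|\le e^A$ on $|w-w_0|\le12$. Moreover $|h_1(w_0)|\ge e^{-A}4^{-k}\ge e^{-4A}$. Hence $A-\log|h_1|$ is a nonnegative harmonic function on $|w-w_0|<4$, and it is at most $5A$ at the centre. By Harnack's inequality, $\log|h_1|=O(A)$ on $|w-w_0|\le3$. This disc contains the segment of integration.

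Finally, each function $x\mapsto\log|x+it-\rho_j|$ has bounded norm in $L_{20}[-1,1]$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:general}]
By Parseval's identity, $\int_0^1|g(\theta,w)|^2d\theta\le e^{4\pi|\Im w|}$. The sub-mean value inequality on discs of radius $L$ then gives
\[
\int_0^1\max_{|w|\le13L}|g(\theta,w)|^2d\theta\le14^2e^{56\pi L}\le e^{182L}.
\]
So the maximum of $|g(\theta,w)|$ over $|w|\le13L$ is at most $e^{100L}$, except on a set of $\theta$ of measure at most $e^{-L}$.

Suppose that $\theta$ lies outside this set and is not $L$-flat. Then Lemma \ref{lem:jensen} applies to $h(w)=g(\theta,Lw)$ with $A=100L$. By Markov's inequality, the proportion of $x\in[-1,1]$ with $|g(\theta,Lx+it)|<e^{-\lambda}$ is $O((L/\lambda)^{20})$. For all other $\theta$ we bound this proportion by $1$.

Since $g(\theta,Lx+it)=g(\theta+Lx/D,it)$, the average of the proportion over $\theta$ is exactly the measure that we wish to bound.
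\end{proof}

We shall also need a counting lemma of the kind proved in \cite{BNR}. We include a short proof that covers all three models. Fix $d\ge1$ and signs $\epsilon_1,\dots,\epsilon_d$. Call $(x_1,\dots,x_d)$ \emph{diagonal} if the indices split into pairs $\{i,l\}$ with $x_i=x_l$ and $\epsilon_i=-\epsilon_l$.

\begin{lem}\label{lem:count}
The number of integer tuples $(x_1,\dots,x_{2d})\in[1,N]^{2d}$ such that
\begin{itemize}
\item $x_1\cdots x_{2d}$ is a square,
\item $\epsilon_1x_1+\dots+\epsilon_dx_d=0$, and
\item $(x_1,\dots,x_d)$ is not diagonal
\end{itemize}
is $O_d(N^{d-1/(4d+3)})$.
\end{lem}

\begin{proof}
For each prime, pair up the indices at which it occurs to an odd power. This shows that a tuple with square product can be written as
\[
x_i=u_{ii}^2\prod_{l\ne i}u_{il},
\]
where the $u_{il}=u_{li}$ are positive integers. Restrict to dyadic ranges $U_{il}\le u_{il}<2U_{il}$, and put $X_i=U_{ii}^2\prod_{l\ne i}U_{il}$. We may assume that all $X_i\le N$, so there are $(\log N)^{O_d(1)}$ choices of ranges. For each choice the number of parameter vectors is
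\[
\prod_{i\le l}U_{il}=\prod_iX_i^{1/2}\le N^d.
\]
If some $X_i\le N^{1/2}$, then this is at most $N^{d-1/4}$, which is acceptable.

Otherwise, call a parameter \emph{large} if $U_{il}\ge N^{1/(4d+2)}$. Every $x_i$ now involves a large parameter. Fix the other parameters, and view $\sum_{i\le d}\epsilon_ix_i$ as a polynomial in the large ones.

Each parameter occurs in at most two of the $x_i$, so each monomial arises from at most two indices. If the polynomial is identically zero, the terms must therefore cancel in pairs. All the resulting tuples are then diagonal, and are not counted. If it is not identically zero, the Schwartz--Zippel lemma shows that it vanishes on a proportion $O_d(N^{-1/(4d+2)})$ of the box. Summing over the dyadic ranges proves the lemma.
\end{proof}

\section{Flat points of theta sums: proof of Proposition \ref{pro:theta}}

Put $a_0=c$ and $a_n=1$ for $1\le n\le N$, and let $\sigma=\|\Theta_N\|_2\asymp\sqrt N$. Let $T_j$ be the Chebyshev polynomial defined by $T_j(\cos t)=\cos jt$, and set
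\[
\tau_j(\theta):=\frac1\sigma\sum_{n=0}^Na_nT_{2j}(n/N)e(n^2\theta).
\]
We discard the exceptional set
\[
\mathcal X_L:=\left\{\theta:\ |\tau_j(\theta)|>j^2\text{ for some }j>L\right\}.
\]
Since $\int_0^1|\tau_j|^2\le1$ and $|\tau_j|\le\sqrt{N+1}$, we have
\begin{equation}\label{exceptional}
\m(\mathcal X_L)\ll L^{-3},\qquad \mathcal X_N=\emptyset.
\end{equation}

\subsection{Cancellation on short blocks}
Fix a nonzero smooth function $\phi\ge0$ with compact support in $(1,2)$. For $R,H>0$ and $v\in\mathbb R$, define
\[
S(v):=\sum_{n\in\mathbb Z}\phi\left(\frac{N-n}R\right)\phi\left(\frac{n-v}H\right)e(n^2\theta).
\]
This is a sum over a block of length $H$, at distance about $R$ from the cutoff.

\begin{lem}\label{lem:blocks}
Suppose that $0<H\le R\le N/4$ and $\sqrt{NR}/H\le L^{9/10}$. If $\theta\notin\mathcal X_L$ is an $L$-flat point of $\Theta_N$, then
\[
S(v)\ll\sqrt N\,L^{-2}
\]
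uniformly in $v$.
\end{lem}

\begin{proof}
For $0\le k\le L$, Cauchy's estimate for the $k$th derivative of $g(\theta,\cdot)$ at $0$ gives
\[
\frac{(2\pi)^k}{\sigma}\left|\sum_{n=0}^Na_n(n/N)^{2k}e(n^2\theta)\right|\le\frac{k!}{L^k}e^{-10L}\le e^{-10L}.
\]
The polynomial $T_{2j}$ is even, and the absolute values of its coefficients sum to at most $(1+\sqrt2)^{2j}\le6^j$. Therefore
\begin{equation}\label{tausmall}
|\tau_j(\theta)|\le e^{-8L}\qquad(0\le j\le L).
\end{equation}

Now consider $W(t):=\phi(\psi_1(t))\phi(\psi_2(t))$, where
\[
\psi_1(t)=\frac{N-N|\cos t|}R,\qquad\psi_2(t)=\frac{N|\cos t|-v}H.
\]
On the support of $W$ we have $|\cos t|\ge1/2$ and $|\sin t|\le2\sqrt{R/N}$. In particular $W$ is smooth.

Put $\Omega=\sqrt{NR}/H\ge1$. On the support of $W$, for $i=1,2$, we have $|\psi_i'|\le2\Omega$ and $|\psi_i^{(k)}|\le N/H\le\Omega^2$ for $k\ge2$. By the chain rule, $W^{(k)}\ll_k\Omega^k$. As $W$ is even and $\pi$-periodic, it has an expansion
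\[
W(t)=\sum_{j\ge0}b_j\cos 2jt,\qquad b_j\ll1,\qquad b_j\ll(\Omega/j)^{50}\quad(j\ge1).
\]

We evaluate this at $t=\arccos(n/N)$ for $0\le n\le N$. The value at $n=0$ is zero, so $S(v)=\sigma\sum_jb_j\tau_j(\theta)$. By \eqref{tausmall} and the definition of $\mathcal X_L$,
\[
\frac{S(v)}\sigma\ll Le^{-8L}+\sum_{j>L}j^2\left(\frac{L^{9/10}}j\right)^{50}\ll L^{-2}.\qedhere
\]
\end{proof}

\subsection{Two rational approximations}
Write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{lem}\label{lem:weyl}
There are constants $C_0,L_0\ge1$ with the following property. Suppose that $L\ge L_0$ and
\[
C_0\le R\le N/4,\qquad NL^{-2}\le H\le R,\qquad\sqrt{NR}/H\le L^{9/10}.
\]
If $\theta\notin\mathcal X_L$ is an $L$-flat point of $\Theta_N$, then there is an integer $h$ with $1\le h\le H$ and $\|2h\theta\|<C_0/R$.
\end{lem}

\begin{proof}
Suppose that there is no such $h$. Put $\omega(x)=\int\phi(y)\phi(y+x)\,dy$, which vanishes for $|x|\ge1$. Expanding the square gives
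\begin{equation}\label{differencing}
\int_{\mathbb R}|S(v)|^2dv=H\sum_{|h|<H}\omega(h/H)e(h^2\theta)\sum_{n\in\mathbb Z}\Phi_h(n)e(2hn\theta),
\end{equation}
where
\[
\Phi_h(x)=\phi\left(\frac{N-x}R\right)\phi\left(\frac{N-x-h}R\right).
\]
If $C_0$ is large, the term $h=0$ is $\gg HR$.

For $h\ne0$, summing by parts twice shows that the inner sum is $O(R^{-1}\|2h\theta\|^{-2})$. By our assumption, the points $2h\theta$ with $0\le h\le H$ are $C_0/R$-separated modulo $1$. So the terms with $h\ne0$ contribute
\[
\ll\frac HR\sum_{k\ge1}\left(\frac R{C_0k}\right)^2\ll\frac{HR}{C_0^2}.
\]
These implied constants depend only on $\phi$. We fix $C_0$ so large that \eqref{differencing} is $\gg HR$.

On the other hand, $S$ is supported on an interval of length at most $2R$. By Lemma \ref{lem:blocks}, the left hand side of \eqref{differencing} is $\ll RNL^{-4}\le HRL^{-2}$. This is a contradiction when $L_0$ is large.
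\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:theta}]
We may assume that $L$ exceeds a large constant. Suppose first that $L\le N$, and let $\theta\notin\mathcal X_L$ be $L$-flat. The hypotheses of Lemma \ref{lem:weyl} hold for both pairs
\[
(R,H)=(N/4,\ NL^{-9/10})\quad\text{and}\quad(R,H)=(NL^{-4/5},\ NL^{-13/10}).
\]
For the second pair, note that $R\ge L^{1/5}\ge C_0$. We obtain integers $h_1,m_1,h_2,m_2$ with
\begin{align*}
1\le h_1&\le NL^{-9/10},&|2h_1\theta-m_1|&<4C_0/N,\\
1\le h_2&\le NL^{-13/10},&|2h_2\theta-m_2|&<C_0L^{4/5}/N.
\end{align*}
It follows that
\[
|h_1m_2-h_2m_1|\le C_0L^{-1/10}+4C_0L^{-13/10}<1.
\]
So $m_1/h_1=m_2/h_2$. The denominator $q$ of this fraction in lowest terms divides both $h_1$ and $h_2$. Hence
\[
1\le q\le NL^{-13/10},\qquad\|2q\theta\|<4C_0/N.
\]
For each $q$, the second inequality holds on a set of measure at most $8C_0/N$. Summing over $q$ and using \eqref{exceptional}, we get $\beta(\Theta_N,L)\ll L^{-13/10}$.

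When $L=N$ there is no admissible $q$, and $\mathcal X_N$ is empty. Thus $\beta(\Theta_N,N)=0$. By monotonicity, $\beta(\Theta_N,L)=0$ for all $L\ge N$.
\end{proof}

\section{Random multiplicative coefficients: proof of Proposition \ref{pro:rmf}}

In this section $\sigma_N=\|P_N\|_2$, and the function \eqref{local} is
\[
g_N(\theta,w)=\frac1{\sigma_N}\sum_{n\le N}f(n)e(n\theta)e(nw/N).
\]
The variables $w$ range over a fixed horizontal strip, on which implied constants may depend.

In all three models $|f(n)|$ is deterministic, and $\sigma_N^2=\rho N+O(\sqrt N)$ with $\rho=1$ or $\rho=6/\pi^2$. By partial summation,
\begin{equation}\label{covariance}
\begin{aligned}
K_N(w,w')&:=\int_0^1g_N(\theta,w)\overline{g_N(\theta,w')}\,d\theta\\
&=\int_0^1e\big(u(w-\overline{w'})\big)\,du+O\left(\frac{1+|w|+|w'|}{\sqrt N}\right).
\end{aligned}
\end{equation}
Comparing coefficients and applying Parseval's identity, we also have, for $N/2\le N'\le N$,
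\begin{equation}\label{interpolation}
\int_0^1|g_N(\theta,w)-g_{N'}(\theta,w)|^2d\theta\ll(1+|w|)^2\,\frac{N-N'}N.
\end{equation}

\subsection{Moments and convergence in law}
The two lemmas of this subsection are weighted forms of the results of \cite{BNR}.

\begin{lem}\label{lem:moments}
Let $j,k\ge0$ be integers with $d=j+k\ge1$. Then
\[
\int_0^1\prod_{a=1}^jg_N(\theta,w_a)\prod_{b=1}^k\overline{g_N(\theta,w_b')}\,d\theta
=\mathbf 1_{j=k}\sum_{\pi\in S_k}\prod_{a=1}^kK_N(w_a,w'_{\pi(a)})+\mathcal E,
\]
where $\ex|\mathcal E|^2\ll_dN^{-1/(4d+3)}$, uniformly in the $w_a$ and $w'_b$.
\end{lem}

\begin{proof}
The integral is a sum over the solutions of
\[
x_1+\dots+x_j=x_{j+1}+\dots+x_d.
\]
Each solution contributes $f(x_1)\cdots f(x_j)\overline{f(x_{j+1})\cdots f(x_d)}$, multiplied by a deterministic weight of size $O_d(N^{-d/2})$. The diagonal solutions give the main term, with an error $O_d(1/N)$ from tuples in which two of $x_1,\dots,x_j$ coincide.

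Now expand the second moment of the sum over the other solutions. Replacing $f(p)$ by $-f(p)$ preserves the law of $f$. So a pair of solutions contributes zero unless the product of its $2d$ entries is a square. The bound follows from Lemma \ref{lem:count}.
\end{proof}

Put $V(s)=\int_0^1e^{2su}du$. Let $Z$ be a standard complex Gaussian variable, so that $\ex|Z|^2=1$.

\begin{lem}\label{lem:clt}
Fix $s\in\mathbb R$. Almost surely, the function $\theta\mapsto P_N(e^{s/N}e(\theta))/\sigma_N$ converges in law to $\sqrt{V(s)}\,Z$.
\end{lem}

\begin{proof}
This function is $g_N(\cdot,w)$ with $w=-is/(2\pi)$. By \eqref{covariance}, $K_N(w,w)\to V(s)$. Let $N_\nu=\lfloor e^{\sqrt\nu}\rfloor$. By Lemma \ref{lem:moments} and the Borel--Cantelli lemma, almost surely all mixed moments converge along $N_\nu$ to those of $\sqrt{V(s)}\,Z$. This gives convergence in law along $N_\nu$. Since $N_{\nu+1}/N_\nu\to1$, the estimate \eqref{interpolation} extends it to all $N$.
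\end{proof}

\subsection{Flat points of low order}
Put $L_N=\lceil(\log N)^3\rceil$.

\begin{lem}\label{lem:low}
Almost surely, for all large $N$ and all $L\le L_N$, we have $\beta(P_N,L)\ll L^{-2}$.
\end{lem}

\begin{proof}
Let
\[
Y_{N,L}(\theta)=\frac1L\sum_{l=1}^L|g_N(\theta,l)|^2.
\]
For integers $1\le l,l'\le L\le2L_N$, the estimate \eqref{covariance} gives $K_N(l,l')=\mathbf 1_{l=l'}+O(L/\sqrt N)$.

The integral of $(Y_{N,L}-1)^4$ is a linear combination of the constant $1$ and of moments as in Lemma \ref{lem:moments} with $d\le8$. The absolute values of the coefficients sum to at most $16$. Let $Z_1,\dots,Z_L$ be independent copies of $Z$. By Wick's formula and Minkowski's inequality,
\[
\int_0^1(Y_{N,L}-1)^4d\theta=\ex\Big(\frac1L\sum_{l=1}^L\big(|Z_l|^2-1\big)\Big)^4+O\Big(\frac L{\sqrt N}\Big)+\mathcal E_{N,L},
\]
where $\ex|\mathcal E_{N,L}|^2\ll N^{-1/35}$. The first two terms on the right are $O(L^{-2})$.

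The probability that $|\mathcal E_{N,L}|>L^{-2}$ for some $L\le2L_N$ is $O((\log N)^{15}N^{-1/35})$. This is summable along the sequence $N'=\nu^{40}$. Hence almost surely, for all large $\nu$,
\begin{equation}\label{energy}
\m\{\theta:\ Y_{N',L}(\theta)\le1/2\}\ll L^{-2}\qquad(L\le2L_{N'}).
\end{equation}

Now let $N'=\nu^{40}\le N<(\nu+1)^{40}$ and $L\le L_N$. Suppose that $\theta$ is an $L$-flat point of $P_N$ and that $Y_{N',L}(\theta)>1/2$. By the triangle inequality,
\[
\frac1L\sum_{l=1}^L|g_N(\theta,l)-g_{N'}(\theta,l)|^2\ge\frac14.
\]
By \eqref{interpolation}, this happens on a set of measure $\ll L^2N^{-1/40}\ll L^{-2}$. Together with \eqref{energy}, this proves the lemma.
\end{proof}

\subsection{Flat points of high order}

\begin{lem}\label{lem:high}
Almost surely, $\beta(P_N,L_N)\le N^{-10}$ for all large $N$.
\end{lem}

\begin{proof}
Let $N$ be large, and put $L=L_N$ and $J=\lceil20\log N\rceil$. Divide $(N/2,N]$ into $2J$ intervals of equal length. By the prime number theorem with the classical error term, each of them contains a prime. Choosing a prime from every other interval gives $p_1,\dots,p_J$ with
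\[
\left\|\frac{p_a-p_b}N\right\|\ge\frac1{4J}\qquad(a\ne b).
\]
Thus $|\sum_{l\le L}e(l(p_a-p_b)/N)|\le2J$ for $a\ne b$. For all complex numbers $y_a$ it follows that
\begin{equation}\label{orthogonal}
\sum_{l=1}^L\Big|\sum_{a=1}^Jy_ae(lp_a/N)\Big|^2\ge(L-2J^2)\sum_{a=1}^J|y_a|^2\ge\frac L2\sum_{a=1}^J|y_a|^2.
\end{equation}

Fix $\theta$, and condition on the values of $f$ at all other primes. Since $p_a>N/2$, the value $f(p_a)$ affects only the coefficient of $z^{p_a}$ in $P_N$. Suppose that two choices $(\xi_a)$ and $(\xi_a')$ of the vector $(f(p_a))$ both make $\theta$ an $L$-flat point. Subtract the two functions $g_N(\theta,\cdot)$, and apply \eqref{orthogonal} with $y_a=(\xi_a-\xi_a')e(p_a\theta)$. This gives
\[
\sum_{a=1}^J|\xi_a-\xi_a'|^2\le8Ne^{-20L}<1.
\]
In each model, $|f(p_a)-\xi_a|<1$ with probability at most $1/2$. So $\theta$ is $L$-flat with probability at most $2^{-J}\le N^{-13}$.

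Integrating over $\theta$ gives $\ex\,\beta(P_N,L)\le N^{-13}$. The lemma follows from Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

Proposition \ref{pro:rmf} follows from Lemmas \ref{lem:low} and \ref{lem:high}, because $\beta(P_N,L)$ is non-increasing in $L$.

\section{Small values: proof of Theorem \ref{thm:small}}

We may assume that $\lambda$ is large. Put $L=\lfloor\lambda^{9/10}\rfloor$, so that
\[
L^{-13/10}+e^{-L}+(L/\lambda)^{20}\ll\lambda^{-117/100}\le\lambda^{-8/7}.
\]
Part (a) now follows from Proposition \ref{pro:general} with $t=0$ and Proposition \ref{pro:theta}.

For part (b), take $t=-s/(2\pi)$. Propositions \ref{pro:general} and \ref{pro:rmf} bound the measure by $O_s(\lambda^{-8/7}+N^{-10})$. This suffices when $\lambda\le N^4$.

Suppose that $\lambda>N^4$. The nonzero coefficients of $P_N$ have modulus $1$, so its zeros lie in $|z|\le2$. Hence $\log|P_N(z)|$ is a sum of at most $N$ functions $\log|z-\zeta|$ with $|\zeta|\le2$. For large $N$, each of these has bounded $L_2$ norm on the circle $|z|=e^{s/N}$. Therefore
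\[
\int_0^1\big(\log|g_N(\theta,it)|\big)^2d\theta\ll N^2.
\]
By Markov's inequality the measure is $\ll N^2\lambda^{-2}\le\lambda^{-3/2}$. This completes the proof. \qed

\section{The Mahler measure and the zeros: proofs of Theorems \ref{thm:theta} and \ref{thm:rmf} and Corollary \ref{cor:zeros}}

\begin{lem}\label{lem:ui}
Let $X_N$ be nonnegative random variables converging in law to $X_\infty$. Suppose that, for all large $N$,
\[
\ex X_N^2\ll1,\qquad\mathbb P(X_N<e^{-\lambda})\ll\lambda^{-8/7}\quad(\lambda\ge1).
\]
Then $\log X_\infty$ is integrable and $\ex\log X_N\to\ex\log X_\infty$.
\end{lem}

\begin{proof}
By the portmanteau theorem, $X_\infty$ satisfies the same bound for small values. So $X_\infty>0$ almost surely, and $\log X_N$ converges in law to $\log X_\infty$. The hypotheses give $\mathbb P(|\log X_N|>\lambda)\ll\lambda^{-8/7}$ for large $N$. These variables are therefore uniformly integrable, and the lemma follows.
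\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Apply Lemma \ref{lem:ui} to $X_N=|\Theta_N(e(\theta))|/\|\Theta_N\|_2$. Since $\|\Theta_N\|_2\sim\sqrt N$, the hypotheses hold by \eqref{JvH} and Theorem \ref{thm:small}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rmf}]
Define
\[
I_N(s):=\int_0^1\log\frac{|P_N(e^{s/N}e(\theta))|}{\sigma_N}\,d\theta.
\]
Almost surely, the conclusions of Lemma \ref{lem:clt} and Theorem \ref{thm:small}(b) hold for every rational $s$. Fix such a realization of $f$, and apply Lemma \ref{lem:ui} on the probability space $(\mathbb R/\mathbb Z,\m)$. The variable $|Z|^2$ is exponential with mean $1$, so $\ex\log|Z|=-\gamma/2$. We obtain
\begin{equation}\label{jensenlimit}
\lim_{N\to\infty}I_N(s)=I(s):=\frac12\log V(s)-\frac\gamma2\qquad(s\in\mathbb Q).
\end{equation}
The theorem is the case $s=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
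Let $n_N(s)$ be the number of zeros of $P_N$ in $|z|\le e^{s/N}$. By Jensen's formula, $I_N$ is convex with right derivative $n_N(s)/N$. For real $s$ and rationals $s_1<s_2<s<s_3<s_4$, this gives
\[
\frac{I_N(s_2)-I_N(s_1)}{s_2-s_1}\le\frac{n_N(s)}N\le\frac{I_N(s_4)-I_N(s_3)}{s_4-s_3}.
\]
Let $N\to\infty$ using \eqref{jensenlimit}, and then let the four rationals tend to $s$. Since $I$ is smooth, we conclude that
\[
\frac{n_N(s)}N\longrightarrow I'(s)=\frac1{1-e^{-2s}}-\frac1{2s}.\qedhere
\]
\end{proof}

\end{document}
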